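\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\opx}{\operatorname{\mathbf{X}}}
\newcommand{\opu}{\operatorname{\mathbf{U}}}
\newcommand{\opf}{\operatorname{\mathbf{F}}}
\newcommand{\opg}{\operatorname{\mathbf{G}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\fix}{\mathit{fix}}
\newcommand{\code}{\mathit{code}}
\newcommand{\Flip}{\mathit{Flip}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\Mult}{\mathit{Mult}}
\newcommand{\Fork}{\mathit{Fork}}
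\newcommand{\Test}{\mathit{Test}}
\newcommand{\At}{\mathit{At}}
\newcommand{\EXPSPACE}{\textbf{EXPSPACE}}

\title{Satisfiability for the $\opf,\opg$-Fragment of PCTL is Decidable with Two Quantitative Path Formulae and Highly Undecidable with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chodil and Ku\v{c}era proved that satisfiability for the $\opf,\opg$-fragment of Probabilistic CTL is $\Sigma^1_1$-hard. We determine exactly how many path formulae must carry a threshold other than $0$ and $1$ for this to happen. Three occurrences of $\opf_{=1/2}$ in an otherwise qualitative formula make satisfiability $\Sigma^1_1$-complete and finite satisfiability $\Sigma^0_1$-complete. With two quantitative path formulae, both problems are in \EXPSPACE, whatever the thresholds, the nesting, and the qualitative part of the formula.
\end{abstract}

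\section{Introduction}

Once a logic is known to be undecidable, one asks where its undecidability begins. For first-order logic, a classical answer counts variables: satisfiability is decidable with two of them and undecidable with three \cite{BGG}. We give an answer of the same kind for the $\opf,\opg$-fragment of the probabilistic temporal logic PCTL \cite{HJ}.

The resource we count is the number of probabilities about which a formula makes numerical claims. A path formula is \emph{quantitative} in $\varphi$ if $\varphi$ compares its probability with a constant strictly between $0$ and $1$. The \emph{dimension} of $\varphi$ is the number of distinct quantitative path formulae in $\varphi$. We show that the border of decidability lies between dimensions two and three, for both arbitrary and finite models.

\smallskip\noindent\textbf{Related work.}
Dimension zero is qualitative PCTL. Its decidability goes back to \cite{LS,HS}, and its satisfiability and finite satisfiability problems are \textbf{EXPTIME}-complete \cite{BFKK}. Decidable quantitative fragments have been obtained by bounding the time horizon \cite{ChaK} and by restricting how $\opf$, $\opg$, and disjunction may be nested \cite{KR,CK-frag}.

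The negative results are due to Chodil and Ku\v{c}era. They proved finite satisfiability undecidable \cite{CK-fin} and general satisfiability $\Sigma^1_1$-hard \cite{CK-gen}, at first with the help of step-bounded operators. The work closest to ours is \cite{CK25}, where they obtain $\Sigma^1_1$-hardness and $\Sigma^0_1$-hardness for the $\opf,\opg$-fragment and ask for a characterization of the decidability border. The dimension of the formulae in \cite{CK25} grows with the simulated machine.

\smallskip\noindent\textbf{Our contribution.}
We prove both hardness results of \cite{CK25} for formulae of the form
\begin{equation}\label{eq-form}
 p\ \wedge\ \opg_{=1}\Big(\psi\ \wedge\ \bigwedge_{i=1}^3 (e_i\Rightarrow \opf_{=1/2}a_i)\Big),
\end{equation}
where $p,e_i,a_i$ are atomic and $\psi$ is a qualitative $\opf,\opg$-formula without nested temporal operators. We then show that three is optimal: in dimension two, satisfiability and finite satisfiability are decidable. The two quantitative path formulae may be nested and may be compared with any number of thresholds, and the qualitative part may also use $\opx$ and $\opu$. The full statement is Theorem~\ref{thm-main}.

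The lower bound (Section~\ref{sec-lower}) keeps one central idea of \cite{CK-fin,CK25}: data are stored as extreme points of a convex set, so that averaging cannot blur them. The rest of the encoding is different. Both counters are packed into one number by Minsky's prime-power coding \cite{Minsky}, this number is placed on a parabola, and a side branch checks its divisibility after every step. The same side branch damps deviations from the parabola, which takes the place of the geometric closure theorem of \cite{CK25}.

The upper bounds rest on two facts about the plane. The probability vectors attainable by states of a given type form an octagon, up to its boundary (Section~\ref{sec-types}), and finite models can be compressed (Section~\ref{sec-compress}). Infinite models are assembled from compressed finite parts (Section~\ref{sec-infinite}).

\section{Preliminaries}

Convex combinations may be countable, and they are \emph{positive} if all weights are positive. We use Carath\'eodory's theorem in the following form: a convex combination of a bounded family of points of $\R^2$ is also a convex combination of at most three of them. The closure and the boundary of $C$ are written $\cl C$ and $\partial C$, and $|\cdot|$ on $\R^2$ is the maximum norm. We also use that first-order sentences over the reals with a fixed number of quantifier alternations are decidable in polynomial space \cite{Renegar}.

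\subsection{The Logic PCTL}

We work with PCTL without step bounds. State and path formulae are given by
\[
 \varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid P(\Phi)\bowtie r,
 \qquad\quad \Phi ::= \opx\varphi \mid \varphi\opu\varphi,
\]
where $a$ is atomic, ${\bowtie}\in\{<,\le,=,\ne,\ge,>\}$, and $r\in[0,1]$ is rational. A Markov chain has countably many states, a transition matrix $\Prob$, and a set of atomic propositions in each state. Path formulae have their usual meaning on runs. We write $\PP_s(\Phi)$ for the probability that a run from $s$ satisfies $\Phi$, and $s\models P(\Phi)\bowtie r$ means $\PP_s(\Phi)\bowtie r$. A formula is \emph{(finitely) satisfiable} if it holds in some state of some (finite) chain. ``Successor'' always means immediate successor.

We put $\opf\varphi\equiv \mathit{true}\opu\varphi$ and write $\opf_{\bowtie r}\varphi$ for $P(\opf\varphi)\bowtie r$. The formula $\opg_{\bowtie r}\varphi$ says that $1-\PP_s(\opf\neg\varphi)\bowtie r$, so $\opg\varphi$ and $\opf\neg\varphi$ count as the same path formula. The \emph{$\opf,\opg$-fragment} uses no other temporal operators.

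\subsection{Two-Counter Machines}

A machine $\M$ has two counters and finitely many locations, among them $\ell_0$ and $\ell_{\rm acc}$. Every location $\ell$ has at least one transition $(\ell,\mathit{op},\ell')$, where $\mathit{op}$ is $\mathit{inc}_j$, $\mathit{dec}_j$, $\mathit{zero}_j$ ($j=1,2$), or $\mathit{skip}$. The operation $\mathit{dec}_j$ is enabled only if counter $j$ is positive, and $\mathit{zero}_j$ only if it is zero. A computation starts in $\ell_0$ with both counters zero. It is \emph{recurrent} if it visits $\ell_{\rm acc}$ infinitely often.

\begin{proposition}[\cite{Harel,Minsky}]\label{prop-machines}
The existence of a recurrent computation is $\Sigma^1_1$-hard. For machines whose only transition from $\ell_{\rm acc}$ is $(\ell_{\rm acc},\mathit{skip},\ell_{\rm acc})$, it is the halting problem and is $\Sigma^0_1$-hard.
\end{proposition}

We code counter values $n_1,n_2$ by $\xi=2^{-n_1}3^{-n_2}$. For $J\subseteq\{2,3\}$, let $T_J$ be the set of all $1/n$ such that the positive integer $n$ has no prime factor outside $J$. Assign a pair $(k,J)$ to each operation:
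\[
\begin{array}{c|ccccccc}
 & \mathit{inc}_1&\mathit{inc}_2&\mathit{dec}_1&\mathit{dec}_2&\mathit{zero}_1&\mathit{zero}_2&\mathit{skip}\\\hline
 k&1/2&1/3&2&3&1&1&1\\
 J&\{2,3\}&\{2,3\}&\{2,3\}&\{2,3\}&\{3\}&\{2\}&\{2,3\}
\end{array}
\]
An operation is enabled at $\xi$ iff $k\xi\in T_J$, and then it yields $k\xi$. From now on, transitions are written as $(\ell,k,J,\ell')$.

\section{Simulating Two-Counter Machines with Three Probabilities}\label{sec-lower}

\subsection{Describing models by networks}

A \emph{network} is a finite set of \emph{modes}. Each mode $q$ has a set $\suc(q)$ of modes other than $q$ and two sets $\lab(q),\fix(q)\subseteq\{1,2,3\}$. It is a \emph{sink} if $\suc(q)=\emptyset$. One mode is \emph{initial}, some modes are \emph{main}, and one main mode is \emph{accepting}.

Consider a Markov chain in which every state has a mode, and $a_i$ holds in a state of mode $q$ iff $i\in\lab(q)$. Put
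\[
 w_i(s)=2\,\PP_s(\opf a_i)-1,\qquad z(s)=(w_1(s),w_2(s)).
\]
The chain is an \emph{execution} if the initial mode occurs in it and every state $s$, of mode $q$, satisfies the following:
\begin{itemize}
\item if $q$ is a sink then $s$ is absorbing, and otherwise all successors of $s$ have modes in $\suc(q)$;
\item $w_i(s)=0$ for all $i\in\fix(q)$;
\item if $q$ is main, then a state of the accepting mode is reachable from $s$.
\end{itemize}
In every execution,
\begin{equation}\label{eq-local}
 w_i(s)=\begin{cases}1&\text{if } i\in\lab(q),\\ -1&\text{if } i\notin\lab(q)\text{ and $q$ is a sink},\\ \sum_t\Prob(s,t)\,w_i(t)&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is proved in Appendix~\ref{app-formula}.

\begin{lemma}\label{lem-network}
From a network one can compute a formula of the form \eqref{eq-form} with the following properties. If the formula has a model, the network has an execution. If the network has a (finite) execution in which every state can reach a sink, the formula has a (finite) model.
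\end{lemma}

We write $[\,i:q_1,\ldots,q_n]$ for a new mode with $\lab=\emptyset$, $\fix=\{i\}$, and $\suc=\{q_1,\ldots,q_n\}$. We write $a_i\cdot q$ for a new mode with $\lab=\{i\}$, $\fix=\emptyset$, and $\suc=\{q\}$. A vector $\sigma\in\{-1,1\}^3$ denotes the sink with $\lab=\{i\mid\sigma_i=1\}$ and $\fix=\emptyset$.

\subsection{Implementing constants and affine maps}

Let $c\in[-1,1]^3$ be rational with $c_i=0$. Put $\sigma_i=-1$ and $c'_i=0$. For $j\ne i$, let $\sigma_j=1$ if $c_j\ge0$, let $\sigma_j=-1$ otherwise, and put $c'_j=2c_j-\sigma_j$. Define
\[
 K_{i,c}=[\,i:\ \sigma,\ a_i\cdot K_{i,c'}].
\]
This recursion creates finitely many modes, since $c'\in[-1,1]^3$ and denominators do not grow.

\begin{lemma}\label{lem-const}
In every execution, each state $s$ of mode $K_{i,c}$ has $w(s)=c$.
\end{lemma}
\begin{proof}
Since $w_i(s)=0$, each of the two successor modes is entered with probability $1/2$. For $j\neq i$, the error $w_j(s)-c_j$ is therefore half of an average of errors $w_j(t)-c'_j$ at states of mode $K_{i,c'}$. The supremum of the absolute errors is finite and at most half of itself, so it is zero.
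\end{proof}

When $c$ has exactly one zero coordinate $i$, we write $\langle c\rangle$ for $K_{i,c}$ and call it a \emph{constant}.

A \emph{gadget} is an acyclic group of new modes that leads from an entry mode to constants and to \emph{target} modes. We identify it with its entry mode. The \emph{exits} of a state $s$ of the entry mode are the states in which paths from $s$ through the gadget arrive at a target. A gadget \emph{computes} an affine map $f$ of $\R^2$ if, in every execution and for every such $s$, the point $f(z(s))$ is a positive convex combination of the points $z(t)$, with $t$ ranging over all exits of $s$. Chaining gadgets composes the maps they compute.

For rational $0<\alpha\le\frac12$ and $0<\beta\le1$, let
\[
 \Flip_1(\alpha,\beta;q)=\big[\,3:\ \langle 2\alpha,0,-1\rangle,\ [\,1:\ \langle-\beta,0,-1\rangle,\ a_3\cdot q\,]\,\big].
\]
The gadget $\Flip_2$ is obtained by exchanging the roles of coordinates $1$ and $2$.

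\begin{lemma}\label{lem-flip}
$\Flip_1(\alpha,\beta;q)$ computes $(x,y)\mapsto(\beta(1-x/\alpha),\,2y)$, and $\Flip_2(\alpha,\beta;q)$ computes $(x,y)\mapsto(2x,\,\beta(1-y/\alpha))$.
\end{lemma}
\begin{proof}
By symmetry, consider $\Flip_1$, and let $z(s)=(x,y)$. Let $p_1,p_2,p_3$ be the probabilities of leaving the gadget to the first constant, the second constant, and the target. From $w_3(s)=0$ we get $p_3=p_1+p_2=\frac12$. Let $(x',y')$ be the mean of $z$ at the exit, given that an exit is reached. The states of the middle mode have $w_1=0$. This gives both $x=2\alpha p_1$ and $-\beta p_2+p_3x'=0$. Hence $x'=\beta(1-2p_1)=\beta(1-x/\alpha)$. Finally, $y=p_3y'$.
\end{proof}

For rational $\kappa,\lambda\in(0,16]$ and $\gamma\in[0,\frac14)$, let $\Map(\kappa,\lambda,\gamma;q)$ be the chain of
\[
 \Flip_1(\tfrac14,\tfrac14),\quad \Flip_1\big(\tfrac14-\gamma,\tfrac\kappa4(\tfrac14-\gamma)\big),\quad
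 \Flip_2(\tfrac14,\tfrac14),\quad \Flip_2(\tfrac14,\tfrac\lambda{16}),
\]
with final target $q$. It computes
\begin{equation}\label{eq-map}
 (x,y)\mapsto(\tfrac14-x,2y)\mapsto(\tfrac\kappa4(x-\gamma),4y)\mapsto(\tfrac\kappa2(x-\gamma),\tfrac14-4y)\mapsto(\kappa(x-\gamma),\lambda y).
\end{equation}
In particular, $\Mult_k(q)=\Map(k,k^2,0;q)$ computes $S_k(x,y)=(kx,k^2y)$ for $0<k\le3$.

The last gadget has two targets. For a mode $q_2$ with $3\in\fix(q_2)$, let
\[
 \Fork(q_1,q_2)=\big[\,3:\ a_3\cdot\Map(\tfrac12,\tfrac12,\tfrac18;q_1),\ [\,1:\ \langle-\tfrac18,0,-1\rangle,\ q_2\,]\,\big].
\]

\begin{lemma}\label{lem-fork}
For every state $s$ of mode $\Fork(q_1,q_2)$ in an execution, there is $\varrho\in[0,1)$ with
\[
 z(s)=\varrho\,(x_1,y_1)+(1-\varrho)(x_2,y_2)\qquad\text{and}\qquad \varrho=16(1-\varrho)x_2 .
\]
Here $(x_i,y_i)$ is a positive convex combination of the points $z(t)$ over all exits $t$ of mode $q_i$. If $\varrho=0$, there is no exit of mode $q_1$ and the first summand is omitted.
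\end{lemma}
\begin{proof}
Let $p_1,p_0,p_2$ be the probabilities of proceeding to $\Map$, to the constant, and to $q_2$. From $w_3(s)=0$ we get $p_1=p_0$. Put $\varrho=2p_1$, so that $p_2=1-\varrho$. Let $(x_2,y_2)$ be the mean of $z$ on arrival at $q_2$. The constraint $w_1=0$ in the middle mode gives $p_2x_2=p_0/8$. This excludes $p_2=0$ and is the second equation.

By \eqref{eq-map}, the mean of $z$ at the entry of $\Map$ is $(2x_1+\frac18,2y_1)$ for a point $(x_1,y_1)$ as in the statement. Thus $w_1(s)=p_1(2x_1+\frac18)=\varrho x_1+p_2x_2$ and $w_2(s)=\varrho y_1+p_2y_2$.
\end{proof}

\subsection{Constructing the network and proving it correct}

Put $\varepsilon=1/256$ and $\code(\xi)=(\varepsilon\xi,\varepsilon\xi^2)$, so that $S_k(\code(\xi))=\code(k\xi)$. The network $\Net_\M$ consists of the following modes and the gadgets occurring in them:
\begin{align*}
 \Test_J&=\big[\,3:\ \langle\varepsilon,\varepsilon,0\rangle,\ \ \Mult_k(\Test_J)\text{ for all }k\in J\,\big],\\
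 \At_\ell&=\big[\,3:\ \Mult_k(\Fork(\At_{\ell'},\Test_J))\text{ for all transitions }(\ell,k,J,\ell')\,\big].
\end{align*}
The main modes are the $\At_\ell$, and $\At_{\ell_{\rm acc}}$ is accepting. We add an initial mode with $\lab=\emptyset$, $\fix=\{1,2\}$, and the single successor mode $\Flip_1(\frac14,\frac\varepsilon2;\Flip_2(\frac14,\varepsilon;\At_{\ell_0}))$. These two flips take $(0,0)$ to $\code(1)$.

\begin{proposition}\label{prop-sound}
If $\Net_\M$ has an execution, then $\M$ has a recurrent computation.
\end{proposition}
\begin{proof}
Let $d(x,y)=x^2-\varepsilon y$. This function is convex, vanishes on all codes, and satisfies $d\circ S_k=k^2d$. The value of $d$ at a convex combination is the mean of $d$ minus the variance of the first coordinate. Consequently:
\begin{itemize}
\item[$(*)$] if $\code(\xi)$ is a positive convex combination of points with $d\le0$, then all these points equal $\code(\xi)$.
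\end{itemize}
Fix an execution. All suprema below are finite, because $w$ is bounded.

\emph{Tests.} For a state $s$ of mode $\Test_J$, the point $z(s)$ is a convex combination of $\code(1)$ and points $S_k^{-1}z(t)$, where $k\in J$ and $t$ has mode $\Test_J$. Let $x^*$ and $D$ be the suprema of $\max(w_1,0)$ and $\max(d(z),0)$ over the states of this mode. Then $x^*\le\max(\varepsilon,x^*/2)$ and $D\le D/4$. So all test states satisfy $w_1\le\varepsilon$ and $d(z)\le0$.

Suppose that such a state has $z(s)=\code(\xi)$ with $\xi>0$. Then $\xi\le1$. By $(*)$, either $\xi=1$ or some state of mode $\Test_J$ carries $\code(k\xi)$ with $k\in J$. The second case can repeat only finitely often, so $\xi\in T_J$.

\emph{Main states satisfy $d\le 0$.} Now let $D$ be the supremum of $\max(d(z),0)$ over the main states. In Lemma~\ref{lem-fork} we have $x_2\le\varepsilon$, so $\varrho\le1/16$, and $d(x_2,y_2)\le0$. Hence $d(z(t))\le D/16$ for every state $t$ of a mode $\Fork(\cdot,\cdot)$. For a main state $s$, the point $z(s)$ is a positive convex combination of the points $S_k^{-1}z(t)$, where $t$ ranges over the fork states reached next. As $k\ge1/3$, we get $D\le9D/16$. Thus $d\le0$ in all main states and all fork states.

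\emph{Simulation.} Say that $s$ represents $(\ell,\xi)$ if it has mode $\At_\ell$ and $z(s)=\code(\xi)$, where $\xi\in T_{\{2,3\}}$. By $(*)$, the initial mode provides a state representing $(\ell_0,1)$. Let $s$ represent $(\ell,\xi)$, and let $t$ be a fork state reached next, through the transition $(\ell,k,J,\ell')$. By $(*)$, the state $t$ and all its exits carry $\code(k\xi)$. Since $\varrho<1$, one exit has mode $\Test_J$. Hence $k\xi\in T_J$, and the transition is enabled. Since $x_2=\varepsilon k\xi>0$, we have $\varrho>0$, so one exit is a main state.

Thus some path leads from $s$ to a next main state, and every such path performs a step of $\M$. Alternating between one step and a path to the accepting mode gives a recurrent computation.
\end{proof}

The converse is proved in Appendix~\ref{app-model}.

\begin{proposition}\label{prop-complete}
If $\M$ has a recurrent computation, then $\Net_\M$ has an execution in which every state can reach a sink. If the computation is eventually constant, the execution can be chosen finite.
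\end{proposition}

\section{Describing the Attainable Probabilities in Dimension Two}\label{sec-types}

Until the end of Section~\ref{sec-infinite}, fix a formula $\varphi$ with path subformulae $\Phi_1,\ldots,\Phi_m$. Each $\Phi_j$ is $\chi_j\opu\psi_j$ or $\opx\psi_j$. We assume that $\Phi_1,\Phi_2$ are until formulae and that no other $\Phi_j$ is quantitative, adding dummy formulae if necessary.

The thresholds used with $\Phi_j$, together with $0$ and $1$, split $[0,1]$ into singletons and open intervals. A \emph{type} $\tau$ selects one of these sets $I_j(\tau)$ for each $j$, and a set of atomic propositions of $\varphi$. This determines the truth in $\tau$ of every state subformula. For an until formula $\Phi_j$, we require $I_j(\tau)=\{1\}$ if $\tau\models\psi_j$, and $I_j(\tau)=\{0\}$ if $\tau\models\neg\chi_j\wedge\neg\psi_j$. In the remaining case, $\Phi_j$ is \emph{pending} in $\tau$. There are $2^{O(|\varphi|)}$ types.

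A type $\tau'$ \emph{may follow} $\tau$ if two conditions hold whenever $I_j(\tau)=\{b\}$ with $b\in\{0,1\}$:
\begin{itemize}
\item if $\Phi_j$ is pending in $\tau$, then $I_j(\tau')=\{b\}$;
\item if $\Phi_j=\opx\psi_j$, then $\psi_j$ has truth value $b$ in $\tau'$.
\end{itemize}
The \emph{cell} of $\tau$ is $C_\tau=I_1(\tau)\times I_2(\tau)$. It is a point, an open segment, or an open rectangle, and two cells are equal or disjoint. Let $\pi_\tau$ be the affine map of $\R^2$ that keeps coordinate $j$ if $\Phi_j$ is pending in $\tau$, and otherwise sets it to the element of $I_j(\tau)$. If $C_\tau$ is a rectangle, $\pi_\tau$ is the identity.

Every state $s$ of a Markov chain has a type $\tau$ and a \emph{vector} $v(s)=(\PP_s(\Phi_1),\PP_s(\Phi_2))\in C_\tau$. The types of its successors may follow $\tau$, and
\begin{equation}\label{eq-avg}
 v(s)=\pi_\tau\Big(\sum_t\Prob(s,t)\,v(t)\Big).
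\end{equation}
Conversely, induction on subformulae gives the following.

\begin{lemma}\label{lem-truth}
Let the states of a chain be labelled by types, which also give the atomic propositions. Suppose that for every $j$ and every state, with label $\tau$, the probability that the sequence of labels from this state satisfies $\Phi_j$ lies in $I_j(\tau)$. Then the label of every state is its type.
\end{lemma}

Let $V_\tau$ be the set of vectors of all states of type $\tau$ in all Markov chains.

\begin{lemma}\label{lem-octagon}
The set $V_\tau$ is convex, and its closure has at most eight extreme points.
\end{lemma}
\begin{proof}
Let $s$ have type $\tau$, let $0\le\eta<1$, and let $\nu$ be a distribution on states whose types may follow $\tau$. (We take disjoint unions of chains as needed.) Add a state with label $\tau$ and successor distribution $(1-\eta)\Prob(s,\cdot)+\eta\nu$. For $j\ge3$, its probability of $\Phi_j$ lies in $I_j(\tau)$. By Lemma~\ref{lem-truth}, it has type $\tau$ provided that its vector, given by \eqref{eq-avg}, lies in $C_\tau$. Taking for $\nu$ the successor distribution of another state of type $\tau$ shows that $V_\tau$ is convex.

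This proves the lemma unless $C=C_\tau$ is a rectangle. In that case we show that every linear function $\theta$ attains its maximum over a non-empty $\cl V_\tau$ on $\partial C$. Then $\cl V_\tau$ is the convex hull of its intersections with the four sides of $C$, and we are done.

Suppose otherwise, and let $h$ be the maximum. Call a type $\sigma$ \emph{bad} if $C_\sigma=C$, the maximum of $\theta$ on $\cl V_\sigma$ is $h$, and all maximizers lie in $C$. So $\tau$ is bad. Let $\sigma$ be bad with a maximizer $x$, let $\sigma'$ be a type that may follow $\sigma$, and let $y\in\cl V_{\sigma'}$. By the first paragraph and a passage to the limit, $\cl V_\sigma$ contains the part of the segment $[x,y]$ that lies in $\cl C$. Hence $\theta(y)\le h$. If $\theta(y)=h$, then $y\in C$, since otherwise the segment would contain a maximizer on $\partial C$. The open set $C$ meets the closure of no other cell, so in this case $C_{\sigma'}=C$ and $\sigma'$ is bad.

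As there are finitely many types, there is $\gamma>0$ such that $\theta\le h-\gamma$ on $V_{\sigma'}$ whenever $\sigma'$ may follow a bad type and is not bad. A run from a state $s$ of type $\tau$ leaves the bad types with probability at least $v_1(s)$, because no bad type satisfies $\psi_1$. Iterating \eqref{eq-avg} until this happens gives $\theta(v(s))\le h-\gamma v_1(s)$. Now let $v(s)$ tend to a maximizer $x\in C$. Since $x_1>0$, this is a contradiction.
\end{proof}

A \emph{piece} is a non-empty subset of $\R^2$ defined by at most two linear equations and at most eight strict linear inequalities with real coefficients. A piece is convex and open in its affine hull. By Lemma~\ref{lem-octagon}, $V_\tau$ is a disjoint union of at most $25$ pieces: its relative interior and, for each edge of its closure, at most one open segment and two points.

\section{Compressing Finite Models}\label{sec-compress}

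We need the compression twice, so we state it abstractly. A \emph{scheme} is a finite directed graph of \emph{labels}, some of which are \emph{terminal}. Each non-terminal label $q$ has a cell $C_q$ and an affine map $\pi_q$. As before, the cells are points, open segments, or open rectangles, any two are equal or disjoint, and $\pi_q$ is the identity when $C_q$ is a rectangle. A scheme also has \emph{obligations}. These are triples $(A,D,B)$ of sets of labels with $D\subseteq A$.

A \emph{realization} is a finite set of states, each with a label and a vector $v(s)\in\R^2$, such that:
\begin{enumerate}
\item[(R1)] A terminal state has no transitions, and its vector lies in no rectangular cell.
\item[(R2)] A non-terminal state $s$ with label $q$ has a successor distribution that follows the edges of the scheme, and $v(s)=\pi_q(\sum_t\Prob(s,t)v(t))\in C_q$.
\item[(R3)] For every obligation $(A,D,B)$, each state with label in $A$ starts a \emph{witness}. This is a path of positive length whose last label is in $B$ and whose intermediate labels are in $D$.
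\end{enumerate}

\begin{theorem}\label{thm-compress}
Let $M$ be a realization of a scheme with $n$ labels and $k$ obligations. Suppose that for each rectangular cell $C$, every state with vector in $C$ can reach a state with vector outside $C$. Then there is a realization $M'$ with the same terminal states and at most $21(k+1)n^3$ other states, such that the vector of every state of $M$ is a convex combination of vectors of equally labelled states of $M'$.
\end{theorem}
\begin{proof}
We first add a few states whose vectors surround the old ones, and then discard most states.

\emph{Step 1: adding states.} Fix a rectangular cell $C$, and let $S_C$ be the set of states of $M$ with vector in $C$. These are the non-terminal states whose label has cell $C$. The \emph{rank} of $s\in S_C$ is the number of labels reachable from $s$ within $S_C$, including its own. Choose closed rectangles $C\supset R_1\supset\cdots\supset R_n$, each in the interior of its predecessor, such that the interior of $R_n$ contains the vectors of $S_C$. In stages $r=1,\ldots,n$ we add states, leaving existing transitions unchanged and preserving (R1)--(R3), so that after stage $r$:
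\begin{quote}
for each $s\in S_C$ of rank at most $r$, the vector $v(s)$ is a convex combination of vectors of added states that have the label of $s$ and lie outside the interior of $R_r$.
\end{quote}
For ranks below $r$, this is inherited from the previous stage.

Let $s$ have rank $r$ and label $q_0$. Let $H$ be the graph on labels formed by all transitions out of states reachable from $s$ within $S_C$. Let $\Sigma$ be the strongly connected component of $q_0$ in $H$. All labels in $\Sigma$ have cell $C$, so a run from $s$ almost surely leaves $\Sigma$. Let $p(q,t)$ be the probability that it does so from the label $q$ into the state $t$. Then $v(s)=\sum p(q,t)v(t)$.

Every edge of $H$ leaving $\Sigma$ receives positive weight under $p$, because a path in $H$ from $q_0$ to its source stays in $\Sigma$. If $p(q,t)>0$ and $t\in S_C$, then $t$ cannot reach the label $q_0$ within $S_C$, so its rank is below $r$. We replace each such $t$ by the combination of added states given by the previous stage. Now all states in the support of $p$ have vectors outside $R_r$.

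For each pair $i=(q,t)$ in the support, choose $\theta_i\in(0,1)$ with
\[
 x^i=v(s)+\theta_i\,(v(t)-v(s))\in\partial R_r .
\]
Since $\sum_i (p(i)/\theta_i)(x^i-v(s))=0$, the vector $v(s)$ is a convex combination of the $x^i$. The point $x^i$ is the mean vector under $p^i=(1-\theta_i)p+\theta_i\mathbf 1_i$, which has the same support as $p$.

We realize $x^i$ by a \emph{loop} with one state for each label in $\Sigma$. Like the progress loops of \cite{CK-frag}, it is left only rarely. Let $c$ be a circulation that is positive on all edges of $H$ inside $\Sigma$. Let $g$ be a flow on these edges that carries the amount $\sum_tp^i(q,t)$ from $q_0$ to each $q\in\Sigma$. For a large number $\Lambda$, give the inner edges the weights $\Lambda c+g$, and give the transition from $q$ to $t$ the weight $p^i(q,t)$. Transition probabilities are proportional to the weights.

Let $y_q$ be the total weight leaving $q$, and let $P$ be the matrix of inner transition probabilities. Flow conservation says $y=\mathbf 1_{q_0}+yP$. The loop is left almost surely, so $y_q$ is the expected number of visits to $q$ from $q_0$. Hence the loop is left from $q_0$ with distribution exactly $p^i$. Give each loop state the mean vector at which the loop is left from it. The \emph{root} $q_0$ gets $x^i$. As $\Lambda\to\infty$, each loop state reaches the root with probability tending to $1$. So for large $\Lambda$ all the vectors lie in the open set $C$, and (R2) holds.

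For (R3), let $q\in\Sigma\cap A$. Take a state with label $q$ that is reachable from $s$ within $S_C$, and take its witness. Up to and including the step that leaves $\Sigma$, the witness follows edges of $H$, so its labels can be reproduced from the loop state $q$. If it is not finished by then, we have arrived in an existing state with label in $D\subseteq A$, and we continue with a witness of that state.

Construct these loops for all $s$ of rank $r$. They have no transitions into one another. For each label and each side of $R_r$, retain only the two outermost roots on that side, together with their loops. This completes stage $r$. Over all cells and stages, at most $8n^3$ states are added.

\emph{Step 2: discarding states.} For a non-terminal label $q$, let $K_q$ be the convex hull of the vectors of all states with label $q$, old or added. If $C_q$ is a rectangle, the added states span $K_q$. Otherwise $K_q$ has at most two vertices. The polygons $K_q$ therefore have at most $10n^3$ vertices and at most $21n^3$ relatively open faces in total.

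For each face of $K_q$ that contains the vector of a state with label $q$, keep one such state. In addition, for each obligation with $q\in A$, keep a state with label $q$ and vector in this face whose shortest witness is as short as possible. Keep all terminal states.

Consider a transition from a kept state to a non-terminal state $t$ with label $q$, and let $F$ be the face of $K_q$ containing $v(t)$. The vertices of $F$ are vectors of kept states. So $v(t)$ is a positive convex combination of the vectors of all kept states with label $q$ in $\cl F$. Split the transition accordingly. This preserves (R2).

We check (R3) by induction on the length of the shortest witness before the splitting. If this witness starts with the transition to $t$, the state now has a kept successor with the label of $t$. If the witness does not end at $t$, this successor can be chosen so that its shortest witness was no longer than that of $t$, and the induction hypothesis applies.
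\end{proof}

\begin{proposition}\label{prop-finite}
If $\varphi$ has a finite model, it has one with $2^{O(|\varphi|)}$ states. The existence of a finite model is decidable in \EXPSPACE.
\end{proposition}
\begin{proof}
Take the types as labels, none of them terminal, with ``may follow'' as edges. For each until formula $\Phi_j$, introduce two obligations $(A,A,B)$:
\begin{itemize}
\item $A$ consists of the types where $\Phi_j$ is pending and $I_j\ne\{0\}$, and $B$ of those satisfying $\psi_j$;
\item $A$ consists of the types where $\Phi_j$ is pending and $I_j\ne\{1\}$, and $B$ of those with $I_j=\{0\}$.
\end{itemize}
For $\Phi_j=\opx\psi_j$, introduce two obligations $(A,\emptyset,B)$. Here $A$ consists of the types with $I_j=(0,1)$, and $B$ of the types satisfying $\psi_j$ and $\neg\psi_j$, respectively.

A finite Markov chain, labelled by its types and vectors, is a realization. For the second obligation, note that if no state with $I_j=\{0\}$ is reachable through pending states, then finiteness gives $\Phi_j$ probability one. The hypothesis of Theorem~\ref{thm-compress} holds because a state in a rectangular cell can reach $\psi_1$.

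Conversely, every realization satisfies the hypothesis of Lemma~\ref{lem-truth}. If $I_j=\{0\}$, the edges force probability $0$. If $I_j=\{1\}$, the edges force probability $1$, where for an until formula we also use the first obligation and finiteness. Otherwise the obligations put the probability in $(0,1)$. For $j\le2$, the function $v_j$ thus agrees with the probability of $\Phi_j$ wherever $I_j$ is $\{0\}$ or $\{1\}$. On the remaining states both functions are averages over successors, and these states are left almost surely. So the two functions coincide.

Theorem~\ref{thm-compress} now gives the size bound. To decide the problem, enumerate the labelled graphs of this size that contain a label satisfying $\varphi$, check (R3), and express (R2) in the existential theory of the reals.
\end{proof}

\section{Certifying Infinite Models}\label{sec-infinite}

From now on, $\Phi_1=\opf\psi_1$ and $\Phi_2=\opf\psi_2$. Equation \eqref{eq-avg} alone does not guarantee that a claimed vector is correct, since an infinite chain can postpone $\psi_j$ forever. We exclude this by demanding that the vector keeps making jumps of a fixed size until the run commits to a cycle.

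\subsection{Defining certificates}

Consider a finite directed graph with a set $Q$ of \emph{nodes}. Each node $q$ has a type and a piece $F_q$ contained in the cell of this type. We use the notation for types also for nodes. Along each edge, the second type may follow the first.

The \emph{corner} of a cycle (a closed walk) is the point $u\in\{0,1\}^2$ with $u_j=1$ iff some node of the cycle satisfies $\psi_j$. The cycle is \emph{fair} if
\begin{itemize}
\item $u\in\cl F_q$ for all its nodes $q$, and
\item for every until formula $\Phi_j$, if one of its nodes has $I_j=\{1\}$, then one of its nodes satisfies $\psi_j$.
\end{itemize}
A \emph{lasso} is an infinite path that eventually repeats a fair cycle forever. If $I_j(q)=\{b\}$ with $b\in\{0,1\}$, then $\Phi_j$ has truth value $b$ on every lasso from $q$. This follows from the condition on edges and from fairness.

A \emph{move} for a node $q$ and a vector $v$ is a finite set of states, each with a node and a vector, together with an initial distribution. This distribution is supported on states with node $q$ and has mean vector $v$. A state with node $q'$ is of one of three kinds:
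\begin{itemize}
\item an \emph{inner state}, whose vector lies in $C_{q'}$ and whose successor distribution follows the edges and satisfies \eqref{eq-avg};
\item an \emph{open leaf}, whose vector lies in $F_{q'}$;
\item a \emph{final leaf}, whose vector is the corner of a fair cycle through $q'$.
\end{itemize}
Leaves have no transitions, and every inner state can reach a leaf.

\begin{definition}
The graph is a \emph{certificate} if some node satisfies $\varphi$ and the following conditions hold.
\begin{enumerate}
\item[(C1)] For all $q$ and $v\in F_q$, we have $v=\pi_q(\sum_{q'}p_{q'}v_{q'})$ for a positive convex combination over all successors $q'$ of $q$, with $v_{q'}\in F_{q'}$.
\item[(C2)] If $j\ge3$ and $I_j(q)=(0,1)$, then some lasso from $q$ satisfies $\Phi_j$ and some lasso from $q$ violates it.
\item[(C3)] There is $\delta>0$ such that for all $q$ and $v\in F_q$, there is a move for $(q,v)$ with at most $1400|Q|^3$ states whose open leaves all have distance at least $\delta$ from $v$.
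\end{enumerate}
\end{definition}

\subsection{From a certificate to a model}

\begin{proposition}\label{prop-cert-sound}
If a certificate exists, then $\varphi$ is satisfiable.
\end{proposition}
\begin{proof}
We define a random process that holds a node and a vector and writes out a path in the graph. A \emph{checkpoint} is a pair $(q,v)$ with $v\in F_q$. At a checkpoint, the process takes each of the following actions with probability $1/3$. The objects involved are fixed in advance for every checkpoint.
\begin{enumerate}
\item[(a)] Using (C1), choose $q'$ with probability $p_{q'}$, write it, and go to the checkpoint $(q',v_{q'})$.
\item[(b)] Run the move from (C3), writing the node of every state visited after the initial one. An open leaf is the next checkpoint. At a final leaf, follow its cycle forever.
\item[(c)] Express $v$ as a positive convex combination of a point $v'\in F_q$ and the corners of all fair cycles through $q$, with one term per cycle. Accordingly, go to the checkpoint $(q,v')$ or follow one of these cycles forever.
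\end{enumerate}
Action (c) is possible because the corners lie in $\cl F_q$ and $F_q$ is open in its affine hull. While a cycle is followed, its nodes are written and the vector is its corner. The vector always lies in the closure of the cell of the current node.

Since $\Phi_1,\Phi_2$ are $\opf$-formulae, $\pi_q$ never decreases a coordinate of a point of $[0,1]^2$. So both coordinates of the vector are bounded supermartingales and converge almost surely. Each use of (b) almost surely ends in a cycle or displaces the vector by at least $\delta$. Hence, from each of its states, the process almost surely ends in a cycle and writes a lasso.

Consider a state of the process with node $q$, and the probability that the path from this node on satisfies $\Phi_j$. We claim that it lies in $\cl I_j(q)$, and that at a checkpoint it lies in $I_j(q)$.

For $j\le2$, coordinate $j$ is a martingale as long as $\psi_j$ fails. It equals $1$ at nodes satisfying $\psi_j$, and on a cycle it equals the truth value of $\opf\psi_j$. By optional stopping, the probability in question is coordinate $j$ of the current vector, and the claim follows. For $j\ge3$ and $I_j(q)=\{b\}$, every lasso gives the truth value $b$. For $j\geq 3$ and $I_j(q)=(0,1)$, we use (C2): by (a) and (c), every lasso from a checkpoint has positive probability. This proves the claim.

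Start the process in a checkpoint $(q_0,v_0)$ with $q_0\models\varphi$. For a finite path $h$ from $q_0$, let $\mu(h)$ be the probability that the written path begins with $h$. By (a), $\mu(h)>0$. Define a Markov chain on these paths by $\Prob(h,hq)=\mu(hq)/\mu(h)$, and label $h$ by the type of its last node.

The law of the node sequence from $h$ is a mixture of the laws from those states that the process can occupy just after writing $h$. By (a), a checkpoint has positive weight in this mixture. A convex combination of points of $\cl I_j$ that gives positive weight to a point of $I_j$ lies in $I_j$. So Lemma~\ref{lem-truth} applies, and the state $q_0$ satisfies $\varphi$.
\end{proof}

In this model, a single lasso has positive probability although it can be left at every step. Infinite models of qualitative formulae work in the same way \cite{BFKK}.

\subsection{From a model to a certificate}

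\begin{proposition}\label{prop-cert-complete}
If $\varphi$ is satisfiable, there is a certificate with at most $25$ nodes per type.
\end{proposition}
\begin{proof}
Partition each $V_\tau$ into at most $25$ pieces, and create one node for each of them. Every state of every Markov chain then has a node, and every $v\in F_q$ is the vector of a state with node $q$. Put an edge from $q$ to $q'$ if some state with node $q$ has a successor with node $q'$.

\emph{Condition (C1).} Let $v\in F_q$, and let an edge from $q$ to $q'$ be witnessed by a state with vector $v'$. Write $v=\eta v'+(1-\eta)v''$ with $0<\eta<1$ and $v''\in F_q$. Mix the successor distribution of the witness with that of a state with node $q$ and vector $v''$. This yields \eqref{eq-avg} for $v$, with positive weight on $q'$. Average over all edges leaving $q$, and merge the successors with equal node by convexity of the pieces.

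\emph{Condition (C2).} Let $s_0,s_1,\ldots$ be a random run in any chain, and let $j\le2$. The events ``$\psi_j$ holds at some position $\ge n$'' decrease to ``$\psi_j$ holds infinitely often''. By L\'evy's zero-one law in its dominated form \cite[Section~4.6]{Durrett}, $v_j(s_n)$ converges almost surely to the indicator of the latter event. Moreover, almost surely each $\Phi_i$ holds at every position where $I_i=\{1\}$.

On a run with these properties, take a late segment that starts and ends in the same node and visits exactly the nodes occurring infinitely often. Its nodes form a fair cycle with corner $\lim v(s_n)$. If the segment is late enough, repeating it forever gives a lasso on which a given $\Phi_i$ has the same truth value as on the run. When $I_i(q)=(0,1)$, both truth values occur with positive probability, which proves (C2).

\emph{Condition (C3).} Fix $u\in[0,1]^2$ and let $U=\{x\mid |x-u|<r\}$. Choose $r>0$ so small that $\cl U$ contains no point of $\{0,1\}^2$ other than possibly $u$, and every line used to define a piece either passes through $u$ or misses $\cl U$. For $x\in U\smallsetminus\{u\}$, let $x^*$ be the point where the ray from $u$ through $x$ meets $\partial U$. If $x\in F_q$, then the whole segment $(u,x^*]$ lies in $F_q$. In particular, if $F_q$ meets $U$, then $u\in\cl F_q$ and $\pi_q(u)=u$.

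Call $x$ \emph{solvable at $q$} if there is a move for $(q,x)$, of any size, whose inner states have vectors in $U$ and whose open leaves have vectors outside $U$. The vectors solvable at $q$ form a convex set. This set contains $F_q\smallsetminus U$, and it contains $u$ if $q$ lies on a fair cycle with corner $u$.

Call a state $s$ of a Markov chain \emph{done} if $v(s)\notin U$ or its node lies on a fair cycle with corner $u$. The vector of a done state is solvable at its node, since it lies outside $U$, equals $u$, or lies between $u$ and $v(s)^*$. Let $f_n(s)$ be the probability of reaching a done state from $s$ within $n$ steps. By the analysis of runs above, $f_n(s)\to1$.

\smallskip\noindent\emph{Claim. For every $n$ and every state $s$ with node $q$, there are $\lambda\in[f_n(s),1]$ and $x$ such that $v(s)-u=\lambda(x-u)$, and $x$ is solvable at $q$ if $\lambda>0$.}

\smallskip
If $s$ is done, take $\lambda=1$. Otherwise put $\lambda_0=|v(s)-u|/r<1$. Together with $x=v(s)^*$, or $x=u$ if $\lambda_0=0$, this meets all requirements except perhaps $\lambda_0\ge f_n(s)$. This settles $n=0$.

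For $n>0$, apply the claim for $n-1$ to the successors $t$ of $s$, obtaining $\lambda_t$ and $x_t$. Put $\lambda=\sum_t\Prob(s,t)\lambda_t\in[f_n(s),1]$. If $\lambda\le\lambda_0$, we use $\lambda_0$. Otherwise let
\[
 y=\sum_t\frac{\Prob(s,t)\lambda_t}{\lambda}\,x_t,\qquad x=\pi_q(y).
\]
By \eqref{eq-avg} and $\pi_q(u)=u$, we have $v(s)-u=\lambda(x-u)$. As $\lambda>\lambda_0$, the point $x$ lies in $U$, and hence in $F_q$. By Carath\'eodory's theorem, $y$ is a convex combination of at most three $x_t$ with $\lambda_t>0$. Placing a new inner state with node $q$ and vector $x$ in front of their moves shows that $x$ is solvable at $q$. This proves the claim.

\smallskip
Now let $v\in F_q$ with $|v-u|<r/2$. Take a state $s$ with node $q$ and vector $(u+v)/2$, and take $n$ with $f_n(s)\ge1/2$. The claim gives a solvable $x=u+(v-u)/(2\lambda)$ with $\lambda\ge1/2$. Either $v=u=x$, or $v$ lies between $x$ and $v^*$. So $v$ is solvable at $q$, and the open leaves of its move have distance at least $r/2$ from $v$.

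It remains to shrink this move. Take the scheme whose non-terminal labels are the nodes $q'$ with non-empty $C_{q'}\cap U$, with these sets as cells, and whose terminal labels are copies of all nodes. Its edges come from the graph, and its only obligation is to reach a terminal label. The move is a realization, because corners lie in no rectangular cell. Theorem~\ref{thm-compress} gives a move for $(q,v)$ with the same leaves and at most $42(2|Q|)^3$ inner states. By Carath\'eodory's theorem, each inner state and the initial distribution need at most three leaves, with the same total weight and the same mean. This leaves at most $1400|Q|^3$ states.

Finally, finitely many of the squares $\{v\mid|v-u|<r/2\}$ cover $[0,1]^2$. The least of their radii serves as $\delta$.
\end{proof}

\section{The Decidability and Undecidability Results}

We can now put the parts together.

\begin{theorem}\label{thm-main}
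Consider the $\opf,\opg$-formulae of PCTL of dimension at most $d$.
\begin{enumerate}
\item[(1)] If $d\ge3$, satisfiability is $\Sigma^1_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. This holds already for formulae of the form \eqref{eq-form}.
\item[(2)] If $d\le2$, both problems are in \EXPSPACE, and every finitely satisfiable $\varphi$ has a model with $2^{O(|\varphi|)}$ states.
\end{enumerate}
Part (2) remains true when arbitrary qualitative $\opx$- and $\opu$-operators are allowed. For finite satisfiability, the two quantitative path formulae may moreover be arbitrary until formulae.
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem-network} and Propositions~\ref{prop-sound} and~\ref{prop-complete}, the formula for $\Net_\M$ is satisfiable iff $\M$ has a recurrent computation. For the second class of machines in Proposition~\ref{prop-machines}, recurrent computations are eventually constant, so satisfiability and finite satisfiability of the formula coincide. This gives both lower bounds.

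For the upper bounds, a countable chain together with the truth values of all subformulae can be coded by one set of integers. The probability of each path formula is a supremum of finite sums of products of transition probabilities, so correctness of the code is arithmetical. Hence satisfiability is in $\Sigma^1_1$. The existence of a model of a given finite size is expressible in the theory of the reals \cite{CK-frag}, so finite satisfiability is in $\Sigma^0_1$.

(2) Finite satisfiability is Proposition~\ref{prop-finite}. For general satisfiability, by Propositions~\ref{prop-cert-sound} and~\ref{prop-cert-complete}, we search for a certificate with at most $25$ nodes per type. Enumerate the graphs, the types of their nodes, and for each node $q$ the set $\{0,1\}^2\cap\cl F_q$. These data determine the fair cycles. Fairness and the corner depend only on the set of nodes of a cycle, so (C2) and the possible final leaves can be computed in exponential space.

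What remains is a sentence over the reals of size $2^{O(|\varphi|)}$ with prefix $\exists\forall\exists$. It says that there are $\delta>0$ and coefficients of pieces, lying in their cells and matching the enumerated data, such that for every $v$ the combinations in (C1) and the moves in (C3) exist. Discrete choices in a move are coded by variables with values $0$ and $1$. Reachability of a leaf is expressed by assigning numbers to the states so that each inner state has a successor with a smaller number. By \cite{Renegar}, the sentence can be decided in exponential space.
\end{proof}

By negation, validity is $\Pi^1_1$-complete and finite validity is $\Pi^0_1$-complete in dimension three. Thus three quantitative operators already rule out an effective, sound, and complete proof system, while both validity problems are decidable in dimension two.

\section{Conclusions}

Measured by the number of quantitative path formulae, the $\opf,\opg$-fragment passes from \EXPSPACE\ to $\Sigma^1_1$-completeness in a single step, from two to three. We leave three questions open. The first is the exact complexity in dimension two. The second is general satisfiability with two quantitative until formulae: Section~\ref{sec-infinite} uses that the probability of $\opf\psi$ converges along almost every run, and this fails for $\opu$. The third is whether the three equalities in \eqref{eq-form} can be replaced by three inequalities.

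\appendix

\section{Expressing Networks in the $\opf,\opg$-Fragment}\label{app-formula}

We prove Lemma~\ref{lem-network}. As in \cite{CK25}, the order of modes is enforced by saying which targets are reached almost surely and which are not. We add a random bit so that this works for every network.

Use propositions $p_{q,b}$ (``the mode is $q$ and the bit is $b$'') and, for non-sinks $q$, propositions $f_{q,b}$ (``the previous state had mode $q$ and bit $b$''), where $b\in\{0,1\}$. Write $p_q$ for $p_{q,0}\vee p_{q,1}$. In \eqref{eq-form}, let $p$ be $p_{q,0}$ for the initial mode $q$, and let $\psi$ be the conjunction of the following:
\begin{itemize}
\item exactly one $p_{q,b}$ holds;
\item $a_i\Leftrightarrow\bigvee_{q:\,i\in\lab(q)}p_q$ and $e_i\Leftrightarrow\bigvee_{q:\,i\in\fix(q)}p_q$ for $i=1,2,3$;
\item $p_q\Rightarrow\opg_{=1}p_q$ for every sink $q$;
\item $f_{q,b}\Rightarrow\bigvee_{q'\in\suc(q)}p_{q'}$ and $(\opf_{=1}f_{q,b})\Leftrightarrow(p_{q,b}\vee f_{q,b})$ for every non-sink $q$ and every $b$;
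\item $p_q\Rightarrow\opf_{>0}p_{\rm acc}$ for every main mode $q$, where acc is the accepting mode.
\end{itemize}

Take a model, restricted to the states reachable from one that satisfies the formula. Let $s\models p_{q,b}$, where $q$ is not a sink. Then $s$ satisfies $\opf_{=1}f_{q,b}$, but not $f_{q,b}$, since $q\notin\suc(q)$. So every successor satisfies $\opf_{=1}f_{q,b}$ and hence $p_{q,b}\vee f_{q,b}$. Almost every run from $s$ therefore stays in mode $q$ for finitely many steps and then enters a mode of $\suc(q)$. Redirect $s$ according to the distribution of the first state of a different mode, and make the sink states absorbing. This only removes repetitions from the sequence of modes, so it preserves the probability of reaching any set of modes. The result is an execution.

Conversely, take an execution in which every state can reach a sink. Form a chain with states $(s,b,o)$, where $o$ is $\bot$ or a pair of a mode and a bit. If $s$ has a non-sink mode $q$, then $(s,b,o)$ moves to each of $(t,0,(q,b))$ and $(t,1,(q,b))$ with probability $\Prob(s,t)/2$. Otherwise $(s,b,o)$ is absorbing. Keep the part reachable from $(s_0,0,\bot)$, where $s_0$ has the initial mode. Let $p_{q,b}$ record the mode and the bit, let $f_{q,b}$ hold iff $o=(q,b)$, and define $a_i,e_i$ as $\psi$ demands.

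Everything is immediate except the implication $\opf_{=1}f_{q,b}\Rightarrow p_{q,b}\vee f_{q,b}$. From a state satisfying neither $p_{q,b}$ nor $f_{q,b}$, follow a path to a sink and draw the bit $1-b$ at every step. This run has positive probability and never meets $f_{q,b}$. The construction preserves finiteness. \qed

\section{A Proof of Proposition~\ref{prop-complete}}\label{app-model}

We build a chain whose states are annotated with bounded vectors $w$ that satisfy \eqref{eq-local} and the constraints given by $\fix$. If a sink is reached almost surely from every state, then \eqref{eq-local} has only one bounded solution, so the annotations are the true values.

\emph{Constants.} Use one state for each mode. A state of mode $K_{i,c}$ moves to its two successors with probability $1/2$ each and is annotated with $c$.

\emph{Flips.} Let $0\le x\le\alpha$, and let a state of the target mode be annotated with $z=(\beta(1-x/\alpha),2y)$. Create one state for each of the three modes of $\Flip_1$. Choose the transitions so that, in the notation of Lemma~\ref{lem-flip}, $p_1=x/(2\alpha)$, $p_2=\frac12-p_1$, and $p_3=\frac12$. Annotate these states by \eqref{eq-local}. The middle state gets $w_1=0$, and the entry gets $(x,y,0)$. The case of $\Flip_2$ is symmetric. By \eqref{eq-map}, $\Map(\kappa,\lambda,\gamma;q)$ can thus be built with entry annotation $(x,y,0)$ whenever $\gamma\le x\le\frac14$ and $0\le y\le\frac1{16}$. This covers $\Mult_k$ at $\code(\xi)$ for all $\xi\in(0,1]$.

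\emph{Forks.} Let both target states be annotated with $(\code(\xi),0)$, where $\xi\in(0,1]$. Put $\varrho=16\varepsilon\xi/(1+16\varepsilon\xi)$. In the notation of Lemma~\ref{lem-fork}, choose $p_1=p_0=\varrho/2$ and $p_2=1-\varrho$. Build the inner $\Map$ at $(2\varepsilon\xi+\frac18,2\varepsilon\xi^2)$, which lies in the admissible range. The middle state gets $w_1=0$, and the entry gets $(\code(\xi),0)$.

\emph{Tests.} For $\xi\in T_J$, create a state of mode $\Test_J$ annotated with $(\code(\xi),0)$. If $\xi=1$, it moves to $\langle\varepsilon,\varepsilon,0\rangle$. Otherwise choose $k\in J$ with $k\xi\in T_J$, and connect it through a copy of $\Mult_k$ to the test state for $k\xi$.

\emph{Main states.} Let $(\ell_n,\xi_n)_{n\ge0}$ be the recurrent computation. Create a state $s_n$ of mode $\At_{\ell_n}$ annotated with $(\code(\xi_n),0)$. If the $n$th step uses $(\ell_n,k,J,\ell_{n+1})$, connect $s_n$ through new copies of $\Mult_k$ and $\Fork$ to $s_{n+1}$ and to the state of mode $\Test_J$ for $\xi_{n+1}$. Finally, connect a state of the initial mode to $s_0$ through its two flips, and keep only the states reachable from it.

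A run that never enters a constant passes infinitely many flips, and each flip leads to a constant with probability $1/2$. From a constant, a sink is reached almost surely. So the annotations are correct. By recurrence, every $s_n$ can reach the accepting mode, and we have an execution.

If the computation is constant from position $n$ on, use $s_n$ in place of $s_{n+1}$. Every test state reaches only finitely many states, so the execution is then finite. \qed

\end{document}
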